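\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{theor}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\mC}{\mathcal C}
\newcommand{\mE}{\mathcal E}
\newcommand{\mJ}{\mathcal J}
\newcommand{\mL}{\mathcal L}
\newcommand{\mR}{\mathcal R}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title[A short construction of the canonical frame]{A Short Construction of the Canonical Frame for Rank Two Distributions of Maximal Class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2005 B.~Doubrov and I.~Zelenko attached a canonical frame to every rank $2$ distribution of maximal class in $\R^n$, $n>5$, and identified the most symmetric such distribution. We give a short self-contained proof of their theorem. The frame is fixed by the vanishing of one $2\times2$ matrix, and the most symmetric case is read off from a grading. Neither the involutivity properties of the osculating flag nor Tanaka prolongation is needed.
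\end{abstract}
\maketitle

\section{Introduction}

A $(2,n)$-distribution is a smooth field $D$ of tangent planes on an $n$-dimensional manifold $M$. The local equivalence problem asks when a diffeomorphism carries one germ of this kind to another. The first invariants are the dimensions of the powers $D^1=D$, $D^{j+1}=D^j+[D,D^j]$. Many examples arise from underdetermined ODE's. The one that matters here is
\begin{equation}\label{monge}
z'(x)=\bigl(y^{(m)}(x)\bigr)^2,\qquad m=n-3.
\end{equation}
Its distribution lives on $\R^n$ with coordinates $(x,y_0,\dots,y_m,z)$ and is spanned by
\begin{equation}\label{model}
X_1=\partial_x+\sum_{i=0}^{m-1}y_{i+1}\partial_{y_i}+y_m^2\partial_z,\qquad X_2=\partial_{y_m}.
\end{equation}

Generic germs have no invariants when $n$ is $3$ or $4$. For $n=5$, E.~Cartan \cite{cartan} found a canonical coframe in dimension $14$ and singled out \eqref{monge} as the most symmetric case. For $n>5$, Doubrov and Zelenko \cite{DZ06,DZ09} lifted the problem to $T^*M$. Under a generic assumption, maximality of class, they obtained a canonical frame in dimension $2n-1$, and \eqref{monge} is again the most symmetric case.

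We know of three approaches to their theorem. The original one rests on involutivity relations for a flag of vertical distributions \cite[Lemma~2]{DZ09}; it determines the shape of certain Lie brackets and then normalizes their coefficients. The second derives the frame from a general prolongation theorem for flag structures \cite{DZ12}. The third, due to Day, Doubrov and Zelenko \cite{DDZ}, uses the same involutivity relations to find the symbol of an auxiliary distribution. It then needs the prolongation of this symbol (see also \cite{AK}) and the theory of Tanaka and Morimoto \cite{tanaka,morimoto}.

The proof below needs no information on the shape of the brackets being normalized, and no prolongation. The frame is generated by a copy of $\mathfrak{gl}(2,\R)$ and one more vector field $\e$, which is known in advance modulo the four fields of $\mathfrak{gl}(2,\R)$. A change of $\e$ alters a certain $2\times2$ block of $\ad\e$ by the corresponding block of the irreducible $2m$-dimensional representation of $\mathfrak{gl}(2,\R)$. Taking this block is a linear bijection from $\mathfrak{gl}(2,\R)$ to the $2\times2$ matrices. So exactly one choice of $\e$ makes the block vanish.

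The setting is not new. Sections \ref{sec:class} and \ref{sec:proj}, and the first two steps in Section \ref{sec:main}, follow \cite{AZ,zelenko,DZ06}; we prove everything that we take from there. The closest earlier argument is Kry\'nski's construction of frames for $GL(2)$-structures \cite{krynski}. He too fixes four unknown functions by four torsion coefficients, and he treats the most symmetric case by homogeneity, as we do. His theorem does not cover our situation, because his iterated brackets span the whole tangent space and ours span a hyperplane. His normalization also involves derivatives of the unknowns, which our choice of the block avoids.

\section{Characteristic curves and the class of a distribution}\label{sec:class}

Throughout, $M$ is connected, $m=n-3$, and at every point $\dim D^2=3$ and $\dim D^3>3$. Let $(D^j)^\perp\subset T^*M$ be the annihilator of $D^j$. The manifold $U=(D^2)^\perp\setminus(D^3)^\perp$ has dimension $2m+3$. It carries the projection $\pi\colon U\to M$, the Liouville form $\theta$, the form $\sigma=d\theta$, and the Euler field $E$, with $\iota_E\sigma=\theta$.

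Given a local basis $X_1,X_2$ of $D$, put $X_3=[X_1,X_2]$, $X_4=[X_1,X_3]$, $X_5=[X_2,X_3]$. Let $u_i$ be $X_i$ viewed as a function on $T^*M$, and $\vec u_i$ its Hamiltonian field. Then $U$ is given by $u_1=u_2=u_3=0$, $(u_4,u_5)\ne0$. The kernel $\mC$ of $\sigma$ on $U$ consists of the combinations of $\vec u_1,\vec u_2,\vec u_3$ tangent to $U$. On $U$ we have $\{u_1,u_2\}=0$, $\{u_1,u_3\}=u_4$ and $\{u_2,u_3\}=u_5$, so
\begin{equation}\label{char}
\mC=\langle u_4\vec u_2-u_5\vec u_1\rangle .
\end{equation}
In particular $\pi_*\mC$ is a line in $D$. The integral curves of $\mC$ are the \emph{characteristic curves}.

The distribution $\mE=\mC\oplus\R E$ is involutive, because homotheties preserve $\mC$. As $\iota_E\sigma=\theta$, it is the kernel of $\sigma$ on $\ker\theta$. Thus
\[
W=\ker\theta/\mE
\]
is a symplectic vector bundle of rank $2m$. For sections $A$ of $\mE$ and $Y$ of $\ker\theta$ we have $\theta([A,Y])=-\sigma(A,Y)=0$. Therefore
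\begin{equation}\label{nabla}
\nabla_A(Y\bmod\mE)=[A,Y]\bmod\mE
\end{equation}
defines a connection on $W$ in the directions of $\mE$. Fix a local generator $H$ of $\mC$ and denote $\nabla_H$ by a prime. This derivative preserves $\sigma$, since $L_H\sigma=0$.

Let $\mJ=\pi_*^{-1}D$ and $\Lambda=\mJ/\mE$. The bundle $\Lambda$ has rank $m$. It is Lagrangian, since $[\mJ,\mJ]\subset\pi_*^{-1}D^2\subset\ker\theta$. Let $\Lambda^{(i)}$ be spanned at each point by the derivatives of order at most $i$ of sections of $\Lambda$. Choose a field $Y$ such that $\pi_*H,\pi_*Y$ is a basis of $D$, and let $v$ be its class in $\Lambda$. Brackets of $H$ with vertical fields stay in $\mJ$, whereas $\pi_*[H,Y]\in D^2\setminus D$. Hence
\begin{equation}\label{osc}
\Lambda^{(i)}=\Lambda+\langle v',\dots,v^{(i)}\rangle,\qquad
\Lambda^{(1)}/\Lambda\cong\pi^*(D^2/D).
\end{equation}
So the first index $\nu(\lambda)$ with $\Lambda^{(\nu+1)}(\lambda)=\Lambda^{(\nu)}(\lambda)$ is at most $m$. It equals $m$ exactly on the open set
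\[
\mR_D=\{\lambda\in U:\ \Lambda^{(m)}(\lambda)=W(\lambda)\}.
\]

\begin{defin}[\cite{DZ06}]
The \emph{class} of $D$ at $q$ is the maximum of $\nu$ on $\pi^{-1}(q)$. Accordingly, $D$ is of \emph{maximal class} if $\pi(\mR_D)=M$.
\end{defin}

From now on $D$ is of maximal class and we work over $\mR_D$. There $\Lambda^{(m-1)}$ is a hyperplane in $W$. Its skew-orthogonal complement is a line bundle $\ell$.

\begin{lemma}\label{lem:line}
Let $w$ be a local generator of $\ell$. Then $w,w',\dots,w^{(m-1+i)}$ is a basis of $\Lambda^{(i)}$ for $0\le i\le m$. Moreover,
\begin{equation}\label{orth}
\sigma(w,w^{(j)})=0\quad(j<2m-1),\qquad \sigma(w,w^{(2m-1)})\neq0.
\end{equation}
\end{lemma}

\begin{proof}
For any section $a$ of $\Lambda$ we have $\sigma(w,a^{(i)})=0$ for $i<m$. Differentiation gives
\[
\sigma(w^{(j)},a^{(i)})=(-1)^j\sigma(w,a^{(i+j)}),\qquad i+j\le m.
\]
Taking $i=0$, we see that $w,\dots,w^{(m-1)}$ are skew-orthogonal to $\Lambda$, so they lie in $\Lambda$. Taking $a=v$, we see that the matrix $\bigl(\sigma(w^{(j)},v^{(m-i)})\bigr)_{0\le i,j<m}$ is triangular with diagonal entries $\pm\sigma(w,v^{(m)})\ne0$. Hence these sections form a basis of $\Lambda$. Then $w,\dots,w^{(m-1+i)}$ span $\Lambda^{(i)}$, which has rank $m+i$. Finally, \eqref{orth} holds because $\Lambda^{(m-1)}$ is the skew-orthogonal complement of $w$.
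\end{proof}

\section{The projective structure on characteristic curves}\label{sec:proj}

Let $t$ be a parameter on a segment of a characteristic curve in $\mR_D$. Parallel transport identifies the fibers of $W$ along the segment with one symplectic space, in which $\Lambda(t)$ becomes a curve of Lagrangian subspaces, the \emph{Jacobi curve}. Take a smooth basis $v_0(t),\dots,v_{m-1}(t)$ of $\Lambda(t)$ and set
\[
\Delta(s,t)=\det\bigl(\sigma(v_i(s),v_j(t))\bigr).
\]
A change of basis multiplies $\Delta$ by a nonvanishing factor $f(s)f(t)$.

\begin{lemma}
We have $\Delta(s,t)=(s-t)^{m^2}d(s,t)$, where $d$ is smooth and $d(t,t)\ne0$.
\end{lemma}

\begin{proof}
Take $v_i=w^{(i)}$ and put $k=2m-1$. By \eqref{orth} and Taylor's formula, $\sigma(w(s),w(t))=(s-t)^kb(s,t)$ with $b$ smooth and $b(t,t)\ne0$. Applying $\partial_s^i\partial_t^j$, we get
\[
\sigma(v_i(s),v_j(t))=(s-t)^{k-i-j}b_{ij}(s,t),\qquad
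b_{ij}(t,t)=\frac{(-1)^jk!}{(k-i-j)!}\,b(t,t).
\]
Thus $\Delta=(s-t)^{m^2}\det(b_{ij})$. Now $(k-i)!/(k-i-j)!$ is a monic polynomial of degree $j$ in $k-i$. So $\det(b_{ij}(t,t))$ is a nonzero multiple of the Vandermonde determinant of $k,k-1,\dots,k-m+1$.
\end{proof}

The function
\[
\rho(t)=\partial_s\partial_t\ln|d(s,t)|\,\big|_{s=t}
\]
does not depend on the basis. Let $\tilde d$ and $\tilde\rho$ refer to another parameter $\psi(t)$. Then
\[
d(s,t)=\tilde d\bigl(\psi(s),\psi(t)\bigr)\Bigl(\frac{\psi(s)-\psi(t)}{s-t}\Bigr)^{m^2},
\]
and expanding $\psi$ to third order gives
\[
\rho=(\tilde\rho\circ\psi)\,\psi'^2+\frac{m^2}{6}S\psi,\qquad
S\psi=\frac{\psi'''}{\psi'}-\frac32\Bigl(\frac{\psi''}{\psi'}\Bigr)^2 .
\]
Call a parameter \emph{projective} if its function $\rho$ vanishes identically. The parameter $\psi$ is projective exactly when $S\psi=6\rho/m^2$. This equation has a unique local solution for each initial $2$-jet with $\psi'\neq0$, and any two solutions differ by a M\"obius transformation. Homotheties preserve $\mC$ and $\mJ$ and multiply $\sigma$ by a constant, so they preserve projective parameters.

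\begin{remark}
This is the projective structure of \cite{AZ,DZ06}. Indeed, if $\Lambda(t)$ is the graph of a matrix $S_t$, then $\det(S_s-S_t)$ equals $\Delta(s,t)$ up to a factor $f(s)g(t)$. Divide the determinant of the cross-ratio of $\Lambda(t_1),\dots,\Lambda(t_4)$ by the $m^2$-th power of the cross-ratio of $t_1,\dots,t_4$. The logarithm of the quotient is
\[
\ln\Bigl|\frac{d(t_1,t_2)\,d(t_3,t_4)}{d(t_2,t_3)\,d(t_4,t_1)}\Bigr|
=\rho(t)(t_1-t_3)(t_2-t_4)+\cdots
\]
near $(t,t,t,t)$, since $d$ is symmetric. This expansion is the definition of $\rho$ in \cite{DZ06}.
\end{remark}

\section{The main theorem}\label{sec:main}

Let $\Sigma_D$ be the set of pairs $(\lambda,\vf)$, where $\lambda\in\mR_D$ and $\vf$ is the germ at $\lambda$ of a projective parameter on the characteristic curve, with $\vf(\lambda)=0$. Such a germ is determined by its $2$-jet. Hence $\Pi\colon\Sigma_D\to\mR_D$ is a smooth bundle with $2$-dimensional fibers, and $\dim\Sigma_D=2m+5=2n-1$. Put $P=\pi\circ\Pi$.

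\begin{theor}[Doubrov--Zelenko]
Let $D$ be a $(2,n)$-distribution of maximal class, $n>5$.
\begin{enumerate}
\item The manifold $\Sigma_D$ carries two canonical frames, which differ by a reflection. They determine $D$ up to local equivalence.
\item The algebra of infinitesimal symmetries and the group of symmetries of $D$ have dimension at most $2n-1$.
\item If either dimension equals $2n-1$, then near each point $D$ is equivalent to the distribution of the equation \eqref{monge}.
\item The latter distribution is of maximal class. Its algebra of infinitesimal symmetries is a semidirect sum of $\mathfrak{gl}(2,\R)$ and the Heisenberg algebra $\mathfrak n_{2n-5}$.
\end{enumerate}
\end{theor}

The two frames correspond to the two orientations of $D$. If $D$ is not orientable, each frame is defined locally over $M$ and the unordered pair is defined globally.

\begin{proof}
\textbf{Step 1. Four canonical fields.}
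A M\"obius transformation $\mu$ close to the identity acts on $\Sigma_D$ by
\[
(\lambda,\vf)\mapsto\bigl((\mu\circ\vf)^{-1}(0),\,\mu\circ\vf\bigr).
\]
Let $h,g_1,g_2$ generate the actions of $x\mapsto x-s$, $x\mapsto e^{2s}x$ and $x\mapsto x/(1-sx)$. They have the same brackets as $-\partial_x$, $2x\partial_x$ and $x^2\partial_x$. Let $\delta_s$ be the multiplication of covectors by $e^{2s}$, and let $g_0$ generate the flow $F_s(\lambda,\vf)=(\delta_s\lambda,\vf\circ\delta_s^{-1})$. This flow commutes with the M\"obius action. So the four fields span a copy of $\mathfrak{gl}(2,\R)$ with center $\R g_0$, and
\begin{equation}\label{gl2}
[g_1,g_2]=2g_2,\qquad[g_1,h]=-2h,\qquad[g_2,h]=g_1 .
\end{equation}

The fields $g_1,g_2$ span $\ker\Pi_*$. Also $\Pi_*g_0=2E$, and $\Pi_*h$ is the vector $\partial_\vf\in\mC$ with $d\vf(\partial_\vf)=1$. Hence the involutive distribution $\mL=\langle h,g_0,g_1,g_2\rangle$ equals $\Pi_*^{-1}\mE$. We pull $\theta,\sigma,W,\Lambda,\ell,\nabla$ back to $\Sigma_D$ and keep their names. Then $W=\ker\theta/\mL$, and \eqref{nabla} holds with $\mL$ in place of $\mE$, as one checks on projectable fields. The Jacobi identity gives $[\nabla_A,\nabla_B]=\nabla_{[A,B]}$.

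\medskip
\textbf{Step 2. A basis of $W$.}
For $a\in\ell(\lambda)$ and $X\in\mC(\lambda)$ set $Q(a,X)=\sigma(a,\nabla_X^{2m-1}a)$. By \eqref{orth}, this number does not depend on how $a$ and $X$ are extended to sections of $\ell$ and $\mC$, and it is nonzero when $a$ and $X$ are. It is homogeneous of degree $2$ in $a$ and of degree $2m-1$ in $X$, and $\delta_s$ multiplies it by $e^{2s}$. Define a section $w$ of $\ell$ over $\Sigma_D$, up to sign, by
\[
|Q(w,\partial_\vf)|=1,
\]
and put $w_i=\nabla_h^{i-1}w$ for $1\le i\le 2m$. The integral curves of $h$ project to characteristic curves. So by Lemma \ref{lem:line} the $w_i$ form a basis of $W$, the first $m$ of them span $\Lambda$, and
\begin{equation}\label{pair}
\sigma(w_1,w_j)=0\quad(j<2m),\qquad\sigma(w_1,w_{2m})=\pm1 .
\end{equation}
The section $w_{m+1}$ generates $\Lambda^{(1)}/\Lambda\cong P^*(D^2/D)\cong P^*(\wedge^2D)$. Thus an orientation of $D$ fixes the sign of $w$. Choose one, locally if necessary.

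The flows of $g_1$ and $g_2$ fix $\lambda$. The first multiplies $\partial_\vf$ by $e^{-2s}$, and the second leaves it unchanged. By the homogeneity of $Q$ we get $\nabla_{g_1}w=(2m-1)w$ and $\nabla_{g_2}w=0$, and likewise $F_s^*w=e^{-s}w$. Induction on $i$ with \eqref{gl2} now yields
\begin{equation}\label{rep}
\begin{aligned}
\nabla_hw_i&=w_{i+1}\quad(i<2m),&\qquad\nabla_{g_1}w_i&=(2m+1-2i)\,w_i,\\
\nabla_{g_0}w_i&=-w_i,&\nabla_{g_2}w_i&=(i-1)(2m+1-i)\,w_{i-1}.
\end{aligned}
\end{equation}

\medskip
\textbf{Step 3. The normalization.}
A \emph{lift} of $w$ is a section $\e$ of $\ker\theta$ whose class in $W$ is $w$. Given a lift, the fields $\e_i=(\ad h)^{i-1}\e$ have classes $w_i$. Since $n>5$, we have $4<2m$. So \eqref{pair} gives $\theta([\e_1,\e_j])=-\sigma(w_1,w_j)=0$ for $j=3,4$, and we can write
\[
[\e_1,\e_j]\bmod\mL=\sum_{i=1}^{2m}T_{ij}w_i\quad(j=3,4),\qquad
T(\e)=\begin{pmatrix}T_{33}&T_{34}\\T_{43}&T_{44}\end{pmatrix}.
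\]

\begin{lemma}\label{lem:key}
There is exactly one lift $\e$ of $w$ with $T(\e)=0$.
\end{lemma}

Indeed, fix one lift $\e$. Every other lift is $\e+A$, where $A=ah+a_0g_0+a_1g_1+a_2g_2$ with arbitrary functions as coefficients. Passing to it adds to $\e_j$ the section $A_j=(\ad h)^{j-1}A$ of $\mL$. As $\mL$ is involutive, the class of $[\e_1,\e_j]$ changes by
\[
\nabla_Aw_j-\nabla_{A_j}w_1 .
\]
By \eqref{rep}, the second term lies in $\langle w_1,w_2\rangle$ and so does not affect $T$. The first term gives
\[
T(\e+A)-T(\e)=\begin{pmatrix}(2m-5)a_1-a_0&3(2m-3)a_2\\ a&(2m-7)a_1-a_0\end{pmatrix}.
\]
The right side is an invertible linear function of $(a,a_0,a_1,a_2)$. This proves the lemma.

From now on $\e$ is this lift, and $\eta=[\e_1,\e_{2m}]$. By \eqref{pair}, $\theta(\eta)\ne0$. Therefore
\begin{equation}\label{frame}
(h,\ g_0,\ g_1,\ g_2,\ \e_1,\dots,\e_{2m},\ \eta)
\end{equation}
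is a frame on $\Sigma_D$. Replacing $w$ by $-w$ changes the signs of all the $\e_i$ and keeps the other fields. This is the reflection. No other choice was made, so any equivalence of distributions lifts to a diffeomorphism that matches the pairs of frames.

Conversely, the first $m+4$ fields of \eqref{frame} span $\mathcal K=P_*^{-1}D$. The bracket $\wedge^2D\to D^2/D$ is nondegenerate, so the fields $Z$ in $\mathcal K$ with $[Z,\mathcal K]\subset\mathcal K$ are exactly those in $\ker P_*$. A local diffeomorphism matching the frames of two distributions therefore preserves both $\mathcal K$ and $\ker P_*$. Hence it descends to a local equivalence of the distributions. This proves (1).

We record one more consequence of Lemma \ref{lem:key}. The flow $F_s$ preserves $h$, and $F_s^*w_i=e^{-s}w_i$. So $e^sF_s^*\e$ is a lift of $w$, and its matrix is $e^sF_s^*T(\e)=0$. By uniqueness it equals $\e$, whence
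\begin{equation}\label{grading}
[g_0,\e_i]=-\e_i,\qquad[g_0,\eta]=-2\eta .
\end{equation}

\medskip
\textbf{Step 4. The bound on symmetries.}
An infinitesimal symmetry $X$ of $D$ has a natural lift $\hat X$ to $\Sigma_D$, which commutes with the fields \eqref{frame}. The zero set of $\hat X$ is invariant under the flows of these fields, so it is a union of components of $\Sigma_D$.

Suppose that $\hat X(u)=0$ for some $u$. Then the interior $N$ of the zero set of $X$ is nonempty, since $P$ is open. If $q$ lies in the closure of $N$, take a component of $\Sigma_D$ whose projection contains $q$. This projection meets $N$, so $\hat X$ vanishes on the component, and $q\in N$. Thus $N=M$. We have shown that for every $u\in\Sigma_D$ the linear map
\begin{equation}\label{ev}
X\mapsto\hat X(u)\in T_u\Sigma_D
\end{equation}
is injective. So the algebra of infinitesimal symmetries has dimension at most $2n-1$.

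For the group we use a theorem of Palais \cite[Ch.~I, Theorem~3.1]{kobayashi}. It says that if the vector fields generating the one-parameter subgroups of a group of diffeomorphisms generate a finite-dimensional Lie algebra, then the group is a Lie transformation group and these fields form its Lie algebra. This proves (2), and shows that in (3) it is enough to consider infinitesimal symmetries.

\medskip
\textbf{Step 5. The most symmetric case.}
Let the algebra of infinitesimal symmetries have dimension $2n-1$. Then \eqref{ev} is bijective for every $u$. The fields $\hat X$ annihilate the structure functions of the frame, so these functions are locally constant. Near any point the frame is thus a basis of a real Lie algebra $\g$. By \eqref{grading}, the eigenspaces of $\ad g_0$ make $\g$ a graded algebra:
\[
\g_0=\mathfrak{gl}(2,\R),\qquad\g_{-1}=\langle\e_1,\dots,\e_{2m}\rangle_\R,\qquad\g_{-2}=\R\eta .
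\]
The grading determines all brackets, as follows.

Since $[\g_0,\g_{-1}]\subset\g_{-1}$, the formulas \eqref{rep} hold exactly, with $\e_i$ for $w_i$ and $\ad$ for $\nabla$. The vector $[h,\e_{2m}]\in\g_{-1}$ has $g_1$-weight $-2m-1$, which does not occur in $\g_{-1}$, so it is zero. The algebra $\langle h,g_1,g_2\rangle=\mathfrak{sl}(2,\R)$ acts trivially on the line $\g_{-2}$, and $[\g_{-1},\g_{-2}]=0$. Finally, $[\e_i,\e_j]\in\g_{-2}$ has $g_1$-weight $2(2m+1-i-j)$, so it vanishes unless $i+j=2m+1$. Applying $\ad h$ to $[\e_i,\e_{2m-i}]=0$ gives $[\e_{i+1},\e_{2m-i}]=-[\e_i,\e_{2m+1-i}]$. Hence
\[
[\e_i,\e_{2m+1-i}]=(-1)^{i-1}\eta .
\]
So the structure constants depend only on $n$, and $\g=\mathfrak{gl}(2,\R)\ltimes\mathfrak n_{2m+1}$.

Let $(e_i)$ and $(\tilde e_i)$ be two frames with the same constant structure functions. The fields $e_i+\tilde e_i$ span an involutive distribution on the product manifold. Its leaves are locally graphs of diffeomorphisms that match the frames, and a leaf passes through any given pair of points. By (1), any two distributions of maximal class with $2n-1$ independent infinitesimal symmetries therefore have equivalent germs at any two points.

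The symmetry algebra itself is isomorphic to $\g$. Indeed, write $\hat X=\sum c^ie_i$ and $\hat Y=\sum b^je_j$ in the canonical frame. The relations $[\hat X,e_j]=[e_i,\hat Y]=0$ give
\[
[\hat X,\hat Y]=\sum c^ie_i(b^j)\,e_j=-\sum c^ib^j[e_i,e_j].
\]
So $X\mapsto-\hat X(u)$ is an isomorphism onto $\g$.

\medskip
\textbf{Step 6. The model.}
To obtain (3) and (4), it remains to check that the distribution \eqref{model} is of maximal class and has $2m+5$ independent infinitesimal symmetries. Here
\[
X_3=-\partial_{y_{m-1}}-2y_m\partial_z,\qquad X_4=\partial_{y_{m-2}},\qquad X_5=-2\partial_z .
\]
Let $p_i$ and $p_z$ be the momenta of $y_i$ and $z$. Then $p_0,\dots,p_{m-2},p_z$ are fiber coordinates on $(D^2)^\perp$. Where $p_z\ne0$, formula \eqref{char} shows that $\mC$ is spanned by
\[
H=X_1+\frac{p_{m-2}}{2p_z}\,\partial_{y_m}-\sum_{i=1}^{m-2}p_{i-1}\partial_{p_i}.
\]
Since $[H,\partial_z]=0$, we get $(\ad H)^i\partial_{y_m}\equiv(-1)^i\partial_{y_{m-i}}$ modulo $\partial_z$ for $1\le i\le m$. These $m$ fields are independent modulo $\mJ$. So $\mR_D$ contains every covector of $(D^2)^\perp$ with $p_z\neq0$, and the class is maximal.

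Now let $Z=\xi\partial_x+\sum_{i=0}^m\phi_i\partial_{y_i}+\zeta\partial_z$, where only $\phi_m$ may depend on $y_m$. Then $[X_2,Z]\in D$, and $[X_1,Z]\in D$ if and only if
\[
\phi_{i+1}=X_1\phi_i-y_{i+1}X_1\xi\quad(0\le i<m),\qquad X_1\zeta=2y_m\phi_m+y_m^2X_1\xi .
\]
Take polynomials $\xi(x)$ of degree at most $2$ and $f(x)$ of degree at most $2m-1$, and constants $c_1,c_2$. Substitution shows that these equations are solved by
\begin{align*}
\phi_i&=\bigl((m-\tfrac12-i)\xi'+c_1\bigr)y_i+\tfrac12i(2m-i)\,\xi''y_{i-1}+f^{(i)},\\
\zeta&=\tfrac12m^2\xi''y_{m-1}^2+2c_1z+c_2+2\sum_{j=0}^{m-1}(-1)^jf^{(m+j)}y_{m-1-j};
\end{align*}
note that $X_1$ takes the last sum to $f^{(m)}y_m$ by telescoping. This gives $3+2m+2$ independent symmetries and completes the proof.
\end{proof}

\section{Discussion}

\subsection{Comparison with the original frame}
The field $\e_1$ of \cite{DZ06} is a lift of $w$ for which
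\[
[\e_1,\e_2]\in\mL+\langle\e_1\rangle,\qquad[\e_1,\e_4]\in\mL+\langle\e_1,\e_2\rangle .
\]
Then $[\e_1,\e_3]=[h,[\e_1,\e_2]]$ also lies in $\mL+\langle\e_1,\e_2\rangle$, so $T(\e_1)=0$. By Lemma \ref{lem:key}, the frames \eqref{frame} are those of Doubrov and Zelenko, up to constant factors in $g_0$ and $g_2$. The displayed conditions prescribe many more than four coefficients, so one needs structural information to satisfy them. The condition $T=0$ is four linear equations in four unknowns.

\subsection{The hypotheses}
The inequality $n>5$ enters only in Step 3. For $n=5$ the bracket $[\e_1,\e_4]$ leaves $\ker\theta$, and the second column of $T$ is not defined. The argument has to fail there, since Cartan's model has $14$ symmetries while $2n-1=9$.

Maximality of class is a mild assumption. Day and Zelenko \cite{DayZ} proved that it holds at generic points of every bracket generating rank $2$ distribution with $\dim D^3=5$. That result is not used above.

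\end{document}
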